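\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\ii}{\mathrm i}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[A sharp null condition for multi-speed wave systems]
{A Sharp Null Condition for Three-Dimensional Semilinear Wave Systems
with Distinct Speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which sets of quadratic interactions $u_j\pa u_k$ and
$\pa u_j\pa u_k$ guarantee small-data global existence, for all
coefficients and all cubic terms, in three-dimensional semilinear wave
systems with pairwise distinct speeds. No symmetry of the data is assumed.
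Besides the classical self-interactions there is exactly one obstruction,
and it does not affect the fastest wave. In particular, Ohta's system
\[
 u_{tt}-c^2\Delta u=vu_t,\qquad v_{tt}-\tilde c^2\Delta v=u_t^2,
\]
which is known to blow up when $c<\tilde c$, has global small solutions
when $c>\tilde c$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $0<c_1<\dots<c_m$ and $\Box_i=\pa_t^2-c_i^2\Delta$. This paper concerns
the Cauchy problem on $[0,\infty)\times\R^3$
\begin{equation}\label{system}
\left\{
\begin{aligned}
 &\Box_iu_i=\sum_{j,k=1}^m\bigl(A_{ijk}^\alpha u_j\pa_\alpha u_k
 +B_{ijk}^{\alpha\beta}\pa_\alpha u_j\pa_\beta u_k\bigr)+R_i(u,\pa u),\\
 &u_i(0)=\ep u_i^0,\qquad \pa_tu_i(0)=\ep u_i^1,\qquad 1\le i\le m.
\end{aligned}
\right.
\end{equation}
The unknowns and the constant coefficients are real,
$\pa=(\pa_t,\nabla)$, and Greek indices are summed from $0$ to $3$. The
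functions $R_i$ are smooth and vanish to third order at the origin, and
$u_i^0,u_i^1\in C_c^\infty(\R^3)$.

A basic example was found by Ohta \cite{Ohta}, who showed that
\begin{equation}\label{ohta}
 u_{tt}-c^2\Delta u=vu_t,\qquad v_{tt}-\tilde c^2\Delta v=u_t^2
\end{equation}
has arbitrarily small solutions that blow up when $c<\tilde c$. Neither
equation contains a self-interaction. So the null condition on
self-interactions is not sufficient once an undifferentiated factor is
present. This raises two questions. What happens in \eqref{ohta} when
$c>\tilde c$? And what is the correct null condition for \eqref{system}?

Let us recall what is known. For a single speed, John \cite{John} showed
that quadratic terms can destroy small solutions, and Christodoulou
\cite{Chr} and Klainerman \cite{Kla} proved global existence under the null
condition. For several speeds and nonlinearities depending only on
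derivatives, Yokoyama \cite{Yok} and Sideris and Tu \cite{ST} showed that
the null condition is needed only on self-interactions. Kubota and Yokoyama
\cite{KuY} and Katayama \cite{Kat04} allowed $u$ itself in the terms of
higher order. See Hidano, Yokoyama, and Zha \cite{HYZ} for a multi-speed
system violating the null condition.

Less is known when $u$ enters the quadratic terms. Katayama and Yokoyama
\cite{KaY} proved global existence for a class of such systems, which may be
quasilinear. For radial data, Katayama \cite{Kat08} obtained the sharp lower
bound for the lifespan in one class and global existence in another. For
nonlinearities without derivatives, the order of the speeds is known to
matter; see Kubo and Ohta \cite{KO} and Katayama and Matsumura \cite{KM}. To
our knowledge, both questions above have remained open.

We answer them here. Call the matrix $B_{ijj}$ \emph{null} if
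$B_{ijj}^{\alpha\beta}X_\alpha X_\beta=0$ whenever
$X_0^2=c_j^2(X_1^2+X_2^2+X_3^2)$. Call an index $j$
\begin{itemize}
\item \emph{amplified} if $A_{jkj}\ne0$ for some $k\ne j$, that is, if the
equation for $u_j$ contains a term $u_k\pa u_j$;
\item \emph{radiating} if $B_{ijj}$ is not null for some $i\ne j$.
\end{itemize}
Our conditions are the following.
\begin{itemize}
\item[(H1)] For every $i$, $A_{iii}=0$ and $B_{iii}$ is null.
\item[(H2)] No index $j<m$ is both amplified and radiating.
\end{itemize}
The \emph{pattern} of \eqref{system} records which of the vectors $A_{ijk}$
and matrices $B_{ijk}$ are nonzero, a null $B_{ijj}$ being counted as zero.
Conditions (H1) and (H2) depend only on the pattern and pass to smaller
patterns.

\subsection{Main result}

\begin{theorem}\label{main}
For the system \eqref{system}, the following alternative holds.
\begin{enumerate}
\item \emph{Global existence.} If {\rm(H1)} and {\rm(H2)} hold, then for all
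$u^0,u^1\in C_c^\infty$ there is $\ep_0>0$ such that \eqref{system} has a
global smooth solution for $0<\ep\le\ep_0$.
\item \emph{Blow-up.} If {\rm(H1)} or {\rm(H2)} fails, then there is a system
of the form \eqref{system}, with the same speeds and with pattern contained
in the given one, and there are radial $u^0,u^1\in C_c^\infty$, for which no
global smooth solution exists for any $\ep>0$.
\end{enumerate}
\end{theorem}

When $c>\tilde c$, the only amplified component of \eqref{ohta} is the
fastest one, so part (1) applies. Together with \cite{Ohta}, this shows that
for $c\ne\tilde c$ small-data global existence holds for \eqref{ohta} if and
only if $c>\tilde c$.

\begin{remark}
The conditions are necessary for patterns, with arbitrary coefficients and
cubic terms. We do not claim that every individual system violating them
blows up. Quasilinear terms and quadratic terms $u_ju_k$ are not treated.
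\end{remark}

The conditions have a simple interpretation. A radiating wave creates a
tail of size $t^{-1}$, which the other interactions spread over the cone
$|x|<c_mt$. This tail makes an amplified wave grow, unless the wave travels
along $|x|=c_mt$, where the tail vanishes. Condition (H2) prevents a growing
wave from feeding the tail.

The difficulty in part (1) is that $u\pa u$ is scaling-critical for such a
tail, so that we can lose neither a logarithm nor a derivative. We measure
the tail in $\dot H^s$ with $s$ slightly below $1/2$. The estimates close
because a wave spends little time near the cone of another speed
(Lemma~\ref{shell}). The use of negative Sobolev norms with trace
inequalities goes back to Li and Yu \cite{LY}, and the use of two levels of
regularity follows \cite{ST}. Part (2) rests on positivity in the radial
representation formula.

\subsection{Rescaling and function spaces}

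In Sections~\ref{sec:trans} and~\ref{sec:global} we assume, after dilations
and a time translation, that $c_m=1$ and that the data are given at $t=1$
and supported in $|x|\le1$. The solution is then supported in $r=|x|\le t$.
For $T\ge1$ put
\[
 h=T^{-1},\qquad v(t,x)=Tu(Tt,Tx),\qquad t\in I=[1,2].
\]
Then
\begin{equation}\label{rescaled}
 \Box_iv_i=\sum_{j,k}\bigl(A_{ijk}^\alpha v_j\pa_\alpha v_k
 +hB_{ijk}^{\alpha\beta}\pa_\alpha v_j\pa_\beta v_k\bigr)
 +h^{-3}R_i(hv,h^2\pa v).
\end{equation}
We fix
\[
 \gamma=10^{-2},\qquad\sigma=10^{-4},\qquad s=\tfrac12-\sigma .
\]
Let $U_i(t)=e^{\ii c_it|D|}$. The \emph{profile} of a real function $\phi$ is
$p(t)=U_i(-t)(\pa_t+\ii c_i|D|)\phi$, and $p'=U_i(-t)\Box_i\phi$. For
$\rho\in\{s,1\}$ set
\begin{gather*}
 e_i^\rho(\phi;t)=\|p(t)\|_{\dot H^{\rho-1}}
 \simeq\|\pa\phi(t)\|_{\dot H^{\rho-1}},\qquad
 \|\phi\|_{X_i^\rho}=e_i^\rho(\phi;1)+\|\Box_i\phi\|_{N_i^\rho},\\
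 \|F\|_{N_i^\rho}=\sup_{J}|J|^{-1/4}
 \Bigl\|\int_JU_i(-t)F(t)\,dt\Bigr\|_{\dot H^{\rho-1}},
\end{gather*}
where $J$ runs over the subintervals of $I$. Thus $X_i^\rho$ is the $C^{1/4}$
norm of the profile, and $\|F\|_{N_i^\rho}\le\|F\|_{L^2\dot H^{\rho-1}}$.
Time norms are always taken over $I$.

Write $x=r\omega$, $d_j=|r-c_jt|$ and $\mathcal A=\{c_1/8\le r\le3\}$. Since
$s<1/2<1-s$, the fractional Hardy inequality, the trace theorem (see
\cite[Chapter~1]{LM}) and the Sobolev inequality in $r$ give, for $t\in I$,
\begin{equation}\label{basic}
\begin{gathered}
 \|d_j^{-s}f\|_{L^2(r\le3)}\les\|f\|_{\dot H^s},\qquad
 \|f\|_{L^\infty_rL^2_\omega(\mathcal A)}\les\|f\|_{\dot H^{1-s}},\\
 \|f\|_{L^6_rL^2_\omega(\mathcal A)}\les\|f\|_{H^{1/3}}.
\end{gathered}
\end{equation}
By duality, $L^1_rL^2_\omega(\mathcal A)\subset\dot H^{s-1}$. For functions
supported in $r\le3$ we also have $L^{3/2}\subset\dot H^{s-1}$ and
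$\dot H^s=H^s$. Sharp frequency truncations are denoted by
$f_{\le\mu}$ and $f_{>\mu}$. Implicit constants may depend on the system and
on $u^0,u^1$, but not on $\ep$ or $T$.

Section~\ref{sec:trans} contains the linear and bilinear estimates. Part (1)
of Theorem~\ref{main} is proved in Section~\ref{sec:global}, together with
decay and scattering. Part (2) is proved in Section~\ref{sec:blow}.

\section{Transversality Estimates}\label{sec:trans}

In this section the index $j$ is fixed, and $\Sigma_w=\{d_j\le2w\}$ is a
shell around its cone. A ray of a larger speed can be tangent to this cone,
but it still leaves the shell in time $O(w^{1/2})$. The first lemma turns
this into an estimate valid at all frequencies, by an elementary form of
Egorov's theorem.

\begin{lemma}[Shell estimate]\label{shell}
If $k\ne j$ and $0<w\le1$, then
\[
 \|U_k(t)f\|_{L^8L^2(\Sigma_w)}\les w^\gamma\|f\|_{L^2}.
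\]
\end{lemma}

\begin{proof}
We may assume that $w$ is small. Put $\theta=w^{1/6}$ and $\psi=U_k(t)f$.
Since $\|\psi(t)\|_2=\|f\|_2$ and $\gamma<1/96$, it is enough to prove
\begin{equation}\label{shell2}
 \int_I\|\psi\|_{L^2(\Sigma_w)}^2\,dt\les\theta^{1/2}\|f\|_2^2 .
\end{equation}
Integration in $r$ gives
$\|\psi\|^2_{L^2(\Sigma_w)}\les w\|\psi\|_2\|\nabla\psi\|_2$. This settles
the frequencies $|\xi|\le\theta^{-5}$, so we assume $f=f_{>\theta^{-5}}$.

Choose a Schwartz function $\varphi\ge0$ such that $\varphi\ge1$ on the unit
ball and $\hat\varphi$ is supported in the unit ball. Let
$\Theta(t,\cdot)=\theta^{-3}\varphi(\cdot/\theta)*1_{\Sigma_{2\theta}}$. Then
$0\le\Theta\les1$, and $\Theta\gtrsim1$ on $\Sigma_w$. Moreover
$\hat\Theta(t,\zeta)$ is supported in $|\zeta|\le\theta^{-1}$, and
$\|\hat\Theta(t)\|_{L^1}\les\theta^{-2}$.

Let $e$ be a unit vector. If $x-c_kte\in\Sigma_{2\theta}$ at time $t$, then
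\[
 \bigl||x-c_kte|^2-c_j^2t^2\bigr|\les\theta .
\]
The expression inside is a quadratic polynomial in $t$ with leading
coefficient $c_k^2-c_j^2\ne0$. These times therefore form a set of measure
$O(\theta^{1/2})$, and Fubini's theorem gives
\begin{equation}\label{ray}
 \sup_{x,e}\int_I\Theta(t,x-c_kte)^2\,dt\les\theta^{1/2}.
\end{equation}

Take a maximal $\theta^4$-separated set $\{e_\nu\}\subset S^2$, and split
$f=\sum f_\nu$ orthogonally according to the $e_\nu$ nearest to $\xi/|\xi|$.
For $\xi$ in the support of $\hat f_\nu$ and $|\zeta|\le\theta^{-1}$, the
direction of $\xi+\zeta$ is within $O(\theta^4)$ of $e_\nu$. Hence the
Fourier supports of the functions $\Theta U_k(t)f_\nu$ have bounded overlap,
and
\[
 \bigl||\xi+\zeta|-|\xi|-e_\nu\cdot\zeta\bigr|\les\theta^3 .
\]
Young's inequality on the Fourier side now yields
\[
 \bigl\|U_k(-t)\Theta U_k(t)f_\nu-\Theta(t,x-c_kte_\nu)f_\nu\bigr\|_2
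 \les\theta^3\|\hat\Theta(t)\|_{L^1}\|f_\nu\|_2\les\theta\|f_\nu\|_2 .
\]
We square, integrate in $t$, use \eqref{ray}, and sum over $\nu$ to obtain
\eqref{shell2}.
\end{proof}

The next lemma is a version of the transfer principle for the spaces $U^p$
and $V^p$; compare \cite{HHK}.

\begin{lemma}[Transfer]\label{transfer}
Let $\mathcal N_t(\phi)$, $t\in I$, be a measurable family of seminorms of
$(\phi(t),\pa_t\phi(t))$, continuous on $\dot H^\rho\times\dot H^{\rho-1}$.
If $\|\mathcal N_t(\phi)\|_{L^8}\le C_0e_k^\rho(\phi;1)$ whenever
$\Box_k\phi=0$, then
$\|\mathcal N_t(\phi)\|_{L^8}\les C_0\|\phi\|_{X_k^\rho}$ for all $\phi$.
\end{lemma}

\begin{proof}
Divide $I$ into $2^n$ equal intervals, and let $p_n$ take on each of them the
value of the profile $p$ at the left endpoint. Then
$p=p_0+\sum_{n\ge1}(p_n-p_{n-1})$. The $n$th term takes at most $2^n$ values,
each of norm at most $2^{-n/4}\|\phi\|_{X_k^\rho}$. A constant profile is a
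free wave, so this term contributes at most
$C_02^{n/8-n/4}\|\phi\|_{X_k^\rho}$.
\end{proof}

Fix a dyadic number $w_0$ with $100w_0\le c_1$ and $100w_0\le c_{l+1}-c_l$
for all $l<m$. From now on $w$ is dyadic and $w\le w_0$. Put
$\bar\pa=c_j\nabla+\omega\pa_t$. For $i,k\ne j$ we have
\begin{gather}
 \|\pa\phi\|_{L^8L^2(\Sigma_w)}\les w^\gamma\|\phi\|_{X^1_k},\qquad
 \|\bar\pa\phi\|_{L^8L^2(\Sigma_w)}\les w^\gamma\|\phi\|_{X^1_j},
 \label{shellX}\\
 \|F\|_{N_i^1}\les w^\gamma\|F\|_{L^\infty L^2}
 \quad\text{if $F$ is supported in $\Sigma_w$.}\label{dual}
\end{gather}
The first bound follows from the two lemmas, and the last from
Lemma~\ref{shell} by duality. For the second, note that the energy flux of a
free wave of speed $c_j$ through $r=c_jt+q$ is
$\frac{c_j}2\iint|\bar\pa\phi|^2$. Integrating over $|q|\le2w$ gives the
factor $w^{1/2}$ in $L^2L^2(\Sigma_w)$, hence $w^{1/8}$ in
$L^8L^2(\Sigma_w)$, and Lemma~\ref{transfer} applies. We also record the
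one-dimensional Sobolev inequality
\begin{equation}\label{oneD}
 \|f\|_{L^\infty_rL^2_\omega(\Sigma_w)}\les
 w^{-1/2}\|f\|_{L^2(\Sigma_w)}+w^{1/2}\|\nabla f\|_{L^2(\Sigma_w)}.
\end{equation}

We next introduce a norm for coefficients which are singular on the cone.
For smooth real $g$ supported in $r\le t$, let
\[
 \|g\|_{Y_j}=\sup_{t\in I}\Bigl(\|d_j^{-s}g\|_{L^2_rL^\infty_\omega}
 +\|d_j^{1-s}\pa g\|_{L^2_rL^\infty_\omega}+\|d_j\pa g\|_{L^6}\Bigr),
\]
the radial measure being $r^2dr$. Let $\chi$ be smooth and nonincreasing,
with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Set
\[
 \chi_w=\chi(d_j/w)-\chi(2d_j/w),\quad \chi_*=1-\chi(d_j/w_0),\quad
 g_w=\chi_wg,\quad g_*=\chi_*g .
\]
Then $g=g_*+\sum_wg_w$ almost everywhere. If $\|g\|_{Y_j}\le1$, then
\begin{equation}\label{Y1}
 \|g_w\|_{L^2_rL^\infty_\omega}+w\|\pa g_w\|_{L^2_rL^\infty_\omega}
 \le\kappa_w(t)w^s,\qquad\sum_w\kappa_w(t)^2\les1 .
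\end{equation}
Integration in $r$ gives $\|g_w\|_\infty^2\les w^sw^{s-1}$. With Morrey's
inequality for $g_*$, we get
\begin{equation}\label{Y2}
 |g|\les d_j^{-\sigma},\qquad\|\pa g_*\|_{L^6}+\|g_*\|_{C^{1/2}_x}\les1 .
\end{equation}
Multiplication by $g_*$ is bounded on $\dot H^1$, since $g_*\in L^\infty$ and
$\nabla g_*\in L^3$. By duality and interpolation it is bounded on
$\dot H^\rho$ for $|\rho|\le1$.

\begin{lemma}[Product estimate]\label{product}
Let $k\ne j$ and $\|g\|_{Y_j}\le1$. Then
\begin{equation}\label{prod}
 \|gU_k(t)f\|_{L^8\dot H^\rho}\les\|f\|_{\dot H^\rho},
 \qquad\rho\in\{s-1,-s,0,s\}.
\end{equation}
Moreover,
\begin{equation}\label{trace}
 \|\phi\|_{L^8L^\infty_rL^2_\omega(\Sigma_w)}\les
 \|\phi\|_{X_k^s}+w^{1/2+\gamma}\|\phi\|_{X_k^1}.
\end{equation}
\end{lemma}

\begin{proof}
Only the pieces $g_w$ need attention. Put $\psi=U_k(t)f$,
$\tilde\chi=\chi(d_j/2w)$ and
$\|f\|_{H^\rho_w}=\|(w^{-2}-\Delta)^{\rho/2}f\|_2$. Note that
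$g_w=g_w\tilde\chi$. We claim that
\begin{align}
 \|g_wf\|_{H_w^\rho}&\les w^{-\sigma}\|f\|_{H_w^\rho},
 &&|\rho|\le1,\label{F1}\\
 \|\tilde\chi\psi\|_{L^8H_w^\rho}&\les w^\gamma\|f\|_{H_w^\rho},
 &&|\rho|\le1,\label{F2}\\
 \|\tilde\chi f\|_{H_w^\rho}&\les w^{-\sigma}\|f\|_{\dot H^\rho},
 &&\rho\in\{s,1-s\}.\label{F3}
\end{align}
For $\rho=1$, \eqref{F1} follows from \eqref{oneD}--\eqref{Y2}, which give
$\|f\nabla g_w\|_2\les w^{s-1/2}\|f\|_{H^1_w}$. The other values follow by
duality and interpolation. For $\rho=1$, \eqref{F2} follows from
Lemma~\ref{shell}. For $\rho=-1$, write $\psi=(w^{-2}-\Delta)\psi'$ and apply
that lemma to each term of
\[
 \tilde\chi\psi=w^{-2}\tilde\chi\psi'-\nabla\cdot(\tilde\chi\nabla\psi')
 +\nabla\tilde\chi\cdot\nabla\psi' .
\]
Then interpolate. Estimate \eqref{F3} is clear for $f_{>1/w}$, because
$\tilde\chi$ is bounded on $H^\rho_w$. For $f=f_{\le1/w}$ we have
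\[
 \|\tilde\chi f\|_{H^\rho_w}\le w^{1-\rho}\|\tilde\chi f\|_{H^1_w}
 \les w^{-\rho}\|f\|_{L^2(\Sigma_{2w})}+\|f\|_{\dot H^\rho},
\]
and $\|f\|_{L^2(\Sigma_{2w})}\les w^{\min\{\rho,1/2\}}\|f\|_{\dot H^\rho}$ by
\eqref{basic}. This proves the claim.

For $\rho\in\{s-1,-s\}$, the dual of \eqref{F3}, followed by \eqref{F1} and
\eqref{F2}, gives
\[
 \|g_w\psi\|_{L^8\dot H^\rho}\les w^{\gamma-2\sigma}\|f\|_{H^\rho_w}
 \le w^{\gamma-2\sigma}\|f\|_{\dot H^\rho}.
\]
The same bound holds for $\rho=0$, and we can sum over $w$.

Now let $\rho=s$ and $\|f\|_{\dot H^s}=1$. By \eqref{F1} and \eqref{F2},
$\|g_w\psi_{>1/w}\|_{L^8\dot H^s}\les w^{\gamma-\sigma}$, which is summable.
For the low frequencies, put
\[
 \beta(t)=\|\psi_{\le1/w_0}\|_\infty+\sum_{w<w_0}
 \|\psi_{\le1/w}-\psi_{\le1/(2w)}\|_{L^\infty_rL^2_\omega(\Sigma_w)}.
\]
By \eqref{oneD} and Lemma~\ref{shell},
$\|\beta\|_{L^8}\les1+\sum w^{\gamma-\sigma}\les1$. The shells are nested, so
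\begin{equation}\label{lowtrace}
 \|\psi_{\le1/w}\|_{L^\infty_rL^2_\omega(\Sigma_w)}\les\beta(t).
\end{equation}
Hence $G_w=g_w\psi_{\le1/w}$ satisfies
\[
 E_w:=w^{-s}\|G_w\|_2+w^{1-s}\|\nabla G_w\|_2\les
 \kappa_w\beta+w^{1-s-\sigma}\|\nabla\psi_{\le1/w}\|_{L^2(\Sigma_w)}.
\]
The last term is $O(w^{\gamma-\sigma})$ in $L^8(I)$, so
$(\sum E_w^2)^{1/2}$ is bounded in $L^8(I)$. The part of $G_w$ at dyadic
frequency $\mu$ has $\dot H^s$ norm
$\les\min\{(\mu w)^s,(\mu w)^{s-1}\}E_w$. By Schur's test,
$\|\sum G_w\|^2_{\dot H^s}\les\sum E_w^2$. This proves \eqref{prod}.

For \eqref{trace}, use \eqref{lowtrace} at frequencies below $1/w$. Above
$1/w$, use \eqref{oneD} and Lemma~\ref{shell}. Then apply
Lemma~\ref{transfer} to each part.
\end{proof}

If both factors have the speed $c_j$, transversality is supplied by the
equation in which the product appears.

\begin{lemma}[Divergence terms]\label{divergence}
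Let $i\ne j$, $\|g\|_{Y_j}\le1$ and $\|\phi\|_{X_j^s}\le1$. Then
\[
 \|\pa(g\phi)\|_{N_i^s}+\|g\phi\|_{L^\infty H^{1/3}}\les1 .
\]
\end{lemma}

\begin{proof}
By \eqref{F1} and \eqref{F3},
$\|g_w\phi\|_{H^{1/3}}\les w^{s-1/3}\|g_w\phi\|_{H^s_w}\les w^{s-1/3-2\sigma}$.
This gives the second bound.

Let $\psi=U_i(t)f$ with $\|f\|_{\dot H^{1-s}}=1$. We must show that
$\int_J\langle\pa(g\phi),\psi\rangle\,dt=O(|J|^{1/4})$. Integrate by parts.
The integral $\int_J\langle\phi,g\pa\psi\rangle\,dt$ is $O(|J|^{7/8})$, by
\eqref{prod} with $\rho=-s$. For $\pa=\pa_t$ there remains
$\delta\langle g\phi,\psi\rangle$, where $\delta$ denotes the increment over
$J$. Since $\pa\phi$ and $\pa\psi$ are bounded in $\dot H^{s-1}$ and
$\dot H^{-s}$, interpolation gives
$\|\delta\phi\|_2+\|\delta\psi\|_2\les|J|^s$. By \eqref{Y1} and \eqref{Y2},
\[
 \|\delta g\|_2\les|J|+\sum_w\min\{w^s,|J|w^{s-1}\}\les|J|^s,
 \qquad\|g\|_{12}\les1 .
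\]
Hence $\|\delta g\|_3\les|J|^{3s/5}\le|J|^{1/4}$. Finally, by the Sobolev
inequality, $\phi$ and $\psi$ are bounded in $L^{3/(1+\sigma)}$ and
$L^{3/(1-\sigma)}$. So $g\phi$ and $g\psi$ are bounded in $L^2$, and
$\phi\psi$ in $L^{3/2}$, even if the factors are taken at different times.
H\"older's inequality completes the proof.
\end{proof}

The last lemma expresses that high-frequency waves of different speeds are
almost orthogonal.

\begin{lemma}[Nonresonance]\label{nonres}
Let $k\ne i$, let $j$ be arbitrary, and let $\|g\|_{Y_j}\le1$. For
$0<\eta\le1$,
\[
 \|g\pa\phi\|_{N_i^1}\les\eta^{\gamma-\sigma}\|\phi\|_{X_k^1}
 +\eta^{-8}\|\phi\|_{X_k^s}.
\]
\end{lemma}

\begin{proof}
Put $E=\|\phi\|_{X^1_k}$. One of $i,k$ differs from $j$, so \eqref{shellX} or
\eqref{dual} gives $\|g_w\pa\phi\|_{N_i^1}\les w^{\gamma-\sigma}E$. We may
therefore replace $g$ by $g'=g-\sum_{w\le\eta}g_w$, which satisfies
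\[
 \|g'\|_\infty\les\eta^{-\sigma},\qquad\|g'\|_2\les1,\qquad
 \|\pa g'\|_6\les\eta^{-1}.
\]
Let $\mu=C\eta^{-15}$ with $C$ large. Then
$\|g'\pa\phi_{\le\mu}\|_2\les\eta^{-\sigma}\mu^{1-s}\|\phi\|_{X_k^s}
\les\eta^{-8}\|\phi\|_{X_k^s}$. The function $\pa\phi_{>\mu}$ is a sum of two
terms $U_k(\pm t)q(t)$, where $q=q_{>\mu}$ and
$\|q\|_{C^{1/4}(I;L^2)}\les E$. Consider
\[
 \mathcal I=\int_JU_i(-t)\bigl[g'(t)\,U_k(\pm t)q(t)\bigr]\,dt .
\]
Clearly $\|\mathcal I\|_2\les|J|\eta^{-\sigma}E$. It suffices to show that
also $\|\mathcal I\|_2\les\eta E$, since the two bounds imply
$\|\mathcal I\|_2\les|J|^{1/4}\eta^{1/2}E$.

Let $G$ be a smooth truncation of $g'$ to frequencies $|\zeta|\le\eta^{-4}$.
By Bernstein's inequality,
\[
 \|g'-G\|_\infty\les\eta,\qquad\|\pa_tG\|_\infty\les\eta^{-3},\qquad
 \|\hat G\|_{L^1}\les\eta^{-6}.
\]
Divide $J$ into $O(\eta^{-8})$ intervals of length at most $\eta^8$. On each
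of them, replace $g'$ and $q$ by the values of $G$ and $q$ at one point. The
total error is $O(\eta E)$. On the Fourier side, each time integral now has
the phase $t(\pm c_k|\xi|-c_i|\xi+\zeta|)$, with $|\xi|>\mu$ and
$|\zeta|\le\eta^{-4}$. Since $c_k\ne c_i$, it is $O(\mu^{-1})$. By Young's
inequality, the sum over the intervals is
$O(\eta^{-8}\eta^{-6}\mu^{-1}E)=O(\eta E)$.
\end{proof}

\section{Global Existence}\label{sec:global}

Part (1) of Theorem~\ref{main} is contained in the next statement. Put
$\sigma_i=\sigma$ if $i<m$ and $i$ is amplified, and $\sigma_i=0$ otherwise.

\begin{theorem}[Global existence, decay and scattering]\label{global}
Assume {\rm(H1)} and {\rm(H2)}. For small $\ep$ the solution is global, and
for $t\ge1$,
\[
 |u_i(t,x)|\les\frac\ep t\Bigl(\frac t{1+|r-c_it|}\Bigr)^\sigma,
 \qquad\|\pa u_i(t)\|_2\les\ep t^{\sigma_i}.
\]
If $\sigma_i=0$, there is a finite-energy solution of $\Box_iu_i^+=0$ such
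that $\|\pa(u_i-u_i^+)(t)\|_2\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
In particular, both components of \eqref{ohta} scatter when $c>\tilde c$. The
energy of a component with $\sigma_i>0$ can be unbounded; see
Remark~\ref{growth}.
\end{remark}

\begin{proof}
Let $\Omega=x\wedge\nabla$, $S=t\pa_t+x\cdot\nabla$ and $Z=(h\pa,\Omega,S)$.
For a word $a$ write $v^a=Z^av$. This is the rescaling of
$u^a=(\pa,\Omega,S)^au$. As long as the solution exists on $[1,2T]$, define,
for $n\in\{16,20\}$,
\begin{align*}
 M_n(T)&=\sum_i\sum_{|a|\le n}\bigl(\|v_i^a\|_{X_i^s}
 +h^{1/2+\sigma_i}\|v_i^a\|_{X_i^1}\bigr),\\
 K(T)&=M_{16}(T)+\sum_i\sum_{|a|\le12}\|v_i^a\|_{Y_i}.
\end{align*}
These quantities are continuous in $T$. In Steps 1--4 we fix $T$ and assume
$K\le1$.

\medskip\noindent\textbf{Step 1. The commuted equations.}\medskip

Let $|a|\le n$. We have $\Box_iS=(S+2)\Box_i$, the other fields commute with
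$\Box_i$, and $[Z,\pa]$ is a constant combination of the $\pa$'s. A null
matrix $B_{ijj}$ gives a multiple of
$Q_0(g,\phi)=g_t\phi_t-c_j^2\nabla g\cdot\nabla\phi$, and the fields $Z$
preserve this structure. Also $2v_j\pa v_j=\pa(v_j^2)$. By \eqref{rescaled},
(H1) and (H2), $\Box_iv_i^a$ is therefore a linear combination of cubic terms
and of the following expressions. In them, $g=v_j^b$ with $|b|\le10$, and
$\phi=v_k^{b'}$ with $|b'|\le|a|$.
\begin{itemize}
\item[(a)] $g\pa\phi$ or $\phi\pa g$, with $j\ne k$. The differentiated
factor has index $i$ only if $i$ is amplified.
\item[(b)] $\pa(g\phi)$, with $j=k\ne i$.
\item[(c)] $h\pa g\pa\phi$ with $j\ne k$, or $hQ_0(g,\phi)$ with $j=k$.
\item[(d)] $h\pa g\pa\phi$, with $j=k\ne i$ and $\sigma_j=0$.
\end{itemize}
Shells and cutoffs always refer to the index $j$ of $g$. When estimating
these terms we divide $g$ by $K$ and $\phi$ by $M_n$. Thus $g$, $Zg$ and
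$Z^2g$ have $Y_j$ norm at most one, and
\[
 \|\phi\|_{X_k^s}\le1,\qquad\|\phi\|_{X_k^1}\le h^{-1/2-\sigma_k}.
\]
Since both $g$ and $h\pa g$ are bounded in $Y_j$,
\begin{equation}\label{ell}
\begin{gathered}
 \|\chi_w\pa g\|_{L^2_rL^\infty_\omega}\les\ell_w
 :=\min\{w^{s-1},h^{-1}w^s\},\\
 \sum_w\ell_w\les h^{-1/2-\sigma},\qquad
 \sum_ww^\gamma\ell_w\les h^{-1/2-\sigma+\gamma}.
\end{gathered}
\end{equation}
We also have
\begin{equation}\label{point}
 |g|+|Zg|\les(d_j+h)^{-\sigma},\qquad
 |h\pa g|\les d_j^{-\sigma}\min\{1,(h/d_j)^{1/2}\}.
\end{equation}
The first bound is \eqref{Y2} when $d_j\ge h$. When $d_j<h$, integrate
$|\pa g|+|\pa Zg|\les h^{-1}d_j^{-\sigma}$ along an outward radial segment of
length $2h$. For the second bound, let $f=h\pa g$. The norms of $f_w$ and
$\pa_rf_w$ in $L^2_rL^\infty_\omega$ are $O(hw^{s-1})$ and $O(w^{s-1})$, so
$|f_w|\les h^{1/2}w^{s-1}$. Similarly,
$\|f_*\|_\infty^2\les\|f_*\|_6\|\nabla f_*\|_6\les h$.

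We have $Q_0(g,\phi)=g_t\,\omega\cdot\bar\pa\phi-c_j\bar\pa g\cdot\nabla\phi$.
Write $\tilde\pa=\pa$ if $k\ne j$, and $\tilde\pa=\bar\pa$ if $k=j$. By
\eqref{shellX}, a term $F$ of type (c) satisfies
\begin{equation}\label{typec}
 |F|\les h|\pa g||\tilde\pa\phi|+h|\bar\pa g||\pa\phi|,\qquad
 \|\tilde\pa\phi\|_{L^8L^2(\Sigma_w)}\les w^\gamma h^{-1/2-\sigma}.
\end{equation}
On $\Sigma_{w_0}$ we have $|\bar\pa g|\les d_j|\pa g|+|Sg|+|\Omega g|$. Hence
\begin{equation}\label{good}
 \|\bar\pa g\|_{L^2_rL^\infty_\omega(\Sigma_{w_0})}\les1,\qquad
 \|h\bar\pa g\|_{L^\infty(\Sigma_{w_0})}\les h^{1/2}.
\end{equation}

For the cubic terms, \eqref{point} shows that $h|v^b|\les1$ when $|b|\le11$.
By the chain rule, these terms are bounded by a constant times
\[
 \sum_{|b|\le11}|v^b|^2\sum_{|b'|\le n}\bigl(|v^{b'}|+h|\pa v^{b'}|\bigr).
\]
The first sum is $\les K^2\sum_j(d_j+h)^{-2\sigma}$. By the Hardy inequality
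in \eqref{basic}, the cubic terms are $O(K^2M_n)$ in $L^\infty L^2$. This
suffices in all the estimates below.

\medskip\noindent\textbf{Step 2. Estimates at low regularity.}\medskip

We show that
\begin{equation}\label{low}
 \|\Box_iv_i^a\|_{N_i^s}\les KM_n,\qquad|a|\le n .
\end{equation}
Type (b) is covered by Lemma~\ref{divergence}. We bound all the other terms
in $L^8\dot H^{s-1}$.

For type (a), Lemmas~\ref{product} and~\ref{transfer} bound $g\pa\phi$ in
$L^8\dot H^{s-1}$, and $g\phi$ and $\phi Sg$ in $L^8\dot H^s$. It remains to
write
\[
 \phi\nabla g=\nabla(g\phi)-g\nabla\phi,\qquad
 t\phi\,\pa_tg=\phi Sg-x\cdot\phi\nabla g .
\]

Let $F$ be of type (c) or (d). Then
$\|\chi_*F\|_{3/2}\les h\|\chi_*\pa g\|_6\|\pa\phi\|_2\les1$. We estimate
$(1-\chi_*)F$ in $L^8L^1_rL^2_\omega$. For type (c), \eqref{ell},
\eqref{typec} and \eqref{good} give the bound
\[
 h^{1/2-\sigma}\Bigl(1+\sum_ww^\gamma\ell_w\Bigr)\les h^{\gamma-2\sigma}.
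\]
For type (d), we have $\sigma_j=0$ and $K\ge M_{16}$. The Sobolev inequality
on $S^2$ gives $\|\pa g\|_{L^2_rL^\infty_\omega}\les h^{-1/2}$. Therefore
$h\|\pa g\|_{L^2_rL^\infty_\omega}\|\pa\phi\|_2\les1$. This is the only place
where (H2) is needed, and \eqref{low} follows.

\medskip\noindent\textbf{Step 3. Weighted estimates.}\medskip

We show that
\begin{equation}\label{weighted}
 \|v_i^a\|_{Y_i}\les M_n,\qquad|a|\le n-4 .
\end{equation}
Let $\zeta=\chi(|r/t-c_i|/4w_0)$. This cutoff equals one near the $i$th cone
and vanishes where $d_j\le2w_0$ for some $j\ne i$. For $|a|\le n-1$,
\begin{equation}\label{source}
 \|\Box_iv_i^a\|_{L^2H^{-2/3}}+\|\zeta\Box_iv_i^a\|_{L^2H^{s-1}}\les M_n .
\end{equation}
By Step 2, only type (b) needs to be checked. Replace $\pa_t$ by
$t^{-1}(S-x\cdot\nabla)$. Lemma~\ref{divergence} bounds $g\phi$ and
$S(g\phi)$ in $H^{1/3}$. Near the support of $\zeta$ we have $g\phi=g_*\phi$,
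which is bounded in $H^s$. This proves \eqref{source}.

Since $\frac d{dt}F(t,tx)=t^{-1}(SF)(t,tx)$, we may replace $L^2$ by
$L^\infty$ in \eqref{source} when $|a|\le n-2$. Fix $t$, and let $\phi=v_i^a$
with $|a|\le n-2$. In the rest of this step, membership in a space means that
the norm is $O(M_n)$. As in Klainerman and Sideris \cite{KS}, we use $S$ to
eliminate the time derivatives:
\begin{equation}\label{P}
 P\phi:=\bigl[(x\cdot\nabla)^2+x\cdot\nabla-c_i^2t^2\Delta\bigr]\phi
 =t^2\Box_i\phi-S^2\phi+S\phi+2x\cdot\nabla S\phi .
\end{equation}
Thus $P\phi\in H^{-2/3}$ and $\zeta P\phi\in H^{s-1}$.

Let $\Phi=(r^2-c_i^2t^2)\pa_r\phi$. Then
\[
 \pa_r\Phi=P\phi+c_i^2t^2\bigl(2r^{-1}\pa_r\phi+r^{-2}\Delta_\omega\phi\bigr),
 \qquad\Omega\Phi=(r^2-c_i^2t^2)\pa_r\Omega\phi .
\]
Away from the origin these identities control $\nabla\Phi$. Hence
$\Phi\in H^{1/3}$ there, and $\zeta\Phi\in H^s$. On $\mathcal A$ we have
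$d_i|\pa\phi|\les|\Phi|+|S\phi|+|\Omega\phi|$. By \eqref{basic},
\[
 d_i^{-s}\phi,\ d_i^{1-s}\pa\phi\in L^2(\mathcal A),\qquad
 d_i\pa\phi\in L^6_rL^2_\omega(\mathcal A).
\]

On $r\le c_1/2$ the operator $P$ is uniformly elliptic. Interior regularity
gives $\phi\in H^{4/3}$ on $r\le c_1/3$, and so $\pa\phi\in L^2$ and
$\phi\in L^3$ there. In this ball the factors $g$ and $h\pa g$ of Step 1 are
bounded, and $\pa g$ is bounded in $L^6$. It follows that
$\Box_i\phi\in L^2$ there. For $|a|\le n-3$, \eqref{P} then gives
$P\phi\in L^2$ in the same ball. Thus $\phi\in H^2$ and $\pa\phi\in L^6$ on
$r\le c_1/4$. Applying these bounds with up to two more rotations, and using
the Sobolev inequality on $S^2$, we obtain \eqref{weighted}.

\medskip\noindent\textbf{Step 4. Energy estimates.}\medskip

We show that
\begin{align}
 h^{1/2+\sigma_i}\|\Box_iv_i^a\|_{N_i^1}&\les KM_n,
 &&|a|\le n,\label{energy1}\\
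 h^{1/2}\|\Box_iv_i^a\|_{N_i^1}&\les h^\sigma KM_{20},
 &&|a|\le16,\quad\sigma_i=0.\label{energy2}
\end{align}
With the normalization of Step 1, call a term \emph{negligible} if its
$N_i^1$ norm is $O(h^{-1/2+\sigma})$.

Types (c) and (d) are negligible. Indeed, use \eqref{point}, together with
\eqref{typec} and \eqref{good} for (c), and with \eqref{dual} for (d). This
gives the bound
\[
 h^{-1/2-\sigma}\Bigl(h^{1/2}
 +\sum_ww^{\gamma-\sigma}\min\{1,(h/w)^{1/2}\}\Bigr)
 \les h^{-1/2+\gamma-2\sigma}.
\]
After expanding (b), we are left with terms $g\pa\phi$ and $\phi\pa g$.

Consider $g\pa\phi$. If $k\ne i$, it is negligible by Lemma~\ref{nonres} with
$\eta=h^{1/20}$. If $k=i$, then $i$ is amplified and $j\ne i$. By
\eqref{prod} with $\rho=0$ and Lemma~\ref{transfer},
\[
 \|g\pa\phi\|_{L^8L^2}\les\|\phi\|_{X_i^1}\le h^{-1/2-\sigma_i},
\]
as required in \eqref{energy1}. In \eqref{energy2} this term occurs only for
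$i=m$. In that case we take $n=20$, and \eqref{weighted} gives
$\|\phi\|_{Y_m}\les1$. On $d_m\le w_0$ we have $g=g_*$, and $g$ vanishes for
$r\ge t$. So $|g|\les d_m^{1/2}$ there, by \eqref{Y2}. With
$\theta=\sigma/(1-s)$, H\"older's inequality yields
\[
 \|g\pa\phi\|_2\les\|d_m^{1-s}\pa\phi\|_2^{1-\theta}\|\pa\phi\|_2^\theta
 +\|g\|_3\|d_m\pa\phi\|_6\les h^{-\sigma},
\]
and the term is negligible.

Now consider $\phi\pa g$. Interpolation gives
$\|\phi\|_{\dot H^{1-s}}\les h^{-2\sigma}$, so that
\begin{equation}\label{crude}
 \|\phi\|_{L^\infty_rL^2_\omega(\mathcal A)}+\|\phi\|_3\les h^{-2\sigma}.
\end{equation}
In particular, $\chi_*\phi\pa g$ is negligible. If $j\ne i$, then
\eqref{dual}, \eqref{ell} and \eqref{crude} bound the remaining part by
$h^{-2\sigma}\sum w^\gamma\ell_w\les h^{-1/2+\gamma-3\sigma}$, so it is
negligible too. If $j=i$, then $i$ is amplified and $k\ne i$. When $i<m$,
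\eqref{trace} and \eqref{ell} give
\[
 \sum_w\|\chi_w\phi\pa g\|_{L^8L^2}
 \les\sum_w\ell_w\bigl(1+w^{1/2+\gamma}h^{-1/2-\sigma}\bigr)
 \les h^{-1/2-\sigma}=h^{-1/2-\sigma_i}.
\]
When $i=m$, the function $\phi$ vanishes on the cone, and hence
$\|\phi\|_{L^\infty_rL^2_\omega(\Sigma_w)}\les
w^{1/2}\|\nabla\phi\|_{L^2(\Sigma_w)}$. We use this and \eqref{shellX} for
$w\le h^{1/2}$, and \eqref{crude} for larger $w$. The same sum is then
\[
 \les\sum_{w\le h^{1/2}}w^{\gamma-\sigma}h^{-1/2-\sigma}
 +\sum_{w>h^{1/2}}w^{s-1}h^{-2\sigma}\les h^{-1/2+\sigma}.
\]
This proves \eqref{energy1} and \eqref{energy2}.

\medskip\noindent\textbf{Step 5. Continuity argument.}\medskip

By local theory, for small $\ep$ the solution exists on $[1,4]$, and
$K+M_{20}\les\ep$ for $1\le T\le2$. Suppose that
\begin{equation}\label{boot}
 K(T)\le\ep^{3/4},\qquad M_{20}(T)\le\ep^{3/4}T^{\sigma/2},
 \qquad1\le T\le T_* .
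\end{equation}
Put $\nu_{16}=0$ and $\nu_{20}=\sigma/2$, so that
$KM_n\le\ep^{3/2}T^{\nu_n}$. By scaling,
$e_i^\rho(v_i^a;t)=T^{\rho-1/2}e_i^\rho(u_i^a;Tt)$. Let $T\le T_*$ and
$T_l=2^{-l}T$. Adding the increments of the profile over the intervals
$[T_l,2T_l]$, we get
\[
 e_i^\rho(u_i^a;T)\les\ep+\sum_{l\ge1,\ T_l\ge1}
 T_l^{1/2-\rho}\,\|\Box_iv_i^a\|_{N_i^\rho}\big|_{T=T_l}.
\]
Let $|a|\le n$. By \eqref{low}, \eqref{energy1} and \eqref{energy2}, the
$l$th term is at most $C\ep^{3/2}$ times
\[
 \begin{cases}
 T_l^{\sigma+\nu_n},&\rho=s,\ \text{ or }\ \rho=1\text{ and }\sigma_i=\sigma,\\
 T_l^{\sigma/2},&\rho=1,\ \sigma_i=0,\ n=20,\\
 T_l^{-\sigma/2},&\rho=1,\ \sigma_i=0,\ n=16.
 \end{cases}
\]
Each series is geometric. Using \eqref{low} and \eqref{energy1} once more at
the scale $T$, we find $M_n(T)\les\ep T^{\nu_n}$. Then $K(T)\les\ep$, by
\eqref{weighted} with $n=16$. For small $\ep$ this improves \eqref{boot}.

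The bounds thus hold as long as the solution exists. They control $\pa u$ in
$H^{20}$ on bounded time intervals, so the solution is global. The estimates
in the theorem follow from $K\les\ep$ and \eqref{point}. If $\sigma_i=0$,
\eqref{energy2} shows that the profile of $u_i$ varies in $L^2$ by
$O(T^{-\sigma/2})$ on $[T,2T]$. It therefore converges, and its limit is the
profile of $u_i^+$.
\end{proof}

\section{Finite-Time Blow-Up}\label{sec:blow}

It remains to prove part (2) of Theorem~\ref{main}. We return to the original
variables, with data at $t=0$. Fix a radial $\varphi\in C_c^\infty$ with
$\varphi\ge0$, and $\varphi\ge1$ on $1\le r\le2$. In each case we suppose
that a global smooth solution exists and derive a contradiction. By
uniqueness, this solution is radial.

\subsection{Positivity and self-interactions}

\begin{lemma}[Positivity outside the cone]\label{positive}
Let $z$ be a smooth radial solution of $z_{tt}-c^2\Delta z=Vz_t+F$, where
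$V,F\ge0$ are continuous, $z(0)=0$ and $z_t(0)\ge0$. Put
$W=(\pa_t-c\pa_r)(rz)$. Then, for $r\ge ct$,
\[
 2rz_t\ge W\ge0,\qquad(\pa_t+c\pa_r)W\ge\tfrac12VW+rF .
\]
\end{lemma}

\begin{proof}
The functions $W_\pm=(\pa_t\pm c\pa_r)(rz)$ have nonnegative data and satisfy
\[
 (\pa_t\mp c\pa_r)W_\pm=\tfrac12V(W_++W_-)+rF .
\]
Backward characteristics stay in $r\ge ct$. Iterating the corresponding
integral equations gives $W_\pm\ge0$, and $2rz_t=W_++W_-$.
\end{proof}

If (H1) fails, the pattern contains that of one of the equations
\[
 \Box_iu_i=(\pa_tu_i)^2,\qquad\Box_iu_i=u_i\pa_tu_i ,
\]
the other components being zero. Blow-up for these equations is due to John
\cite{John}. We include a short proof for the data $(0,\ep\varphi)$. In the
first case take $z=u_i$. In the second take $z=\int_0^tu_i$, which has zero
data and solves $\Box_iz=\frac12z_t^2+\ep\varphi$. By Lemma~\ref{positive}
with $V=0$, the function $y(t)=W(t,c_it+1)$ is positive for $t>0$ and
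satisfies
\[
 y'\ge\frac{y^2}{8(c_it+1)}.
\]
No such function exists on all of $(0,\infty)$.

\subsection{An amplified and radiating wave}

If (H2) fails, there are $j<m$ and $i,k\ne j$ such that the pattern contains
that of
\begin{equation}\label{model}
 \Box_ju_j=u_k\pa_tu_j,\qquad
 \Box_lu_l=\delta_{li}(\pa_tu_j)^2+\sum_{n\ne j}u_n^3\quad(l\ne j).
\end{equation}
Take $\pa_tu_j(0)=\ep\varphi$, and let all the other data vanish. If we write
$u_n^3=u_n^2\cdot u_n$, Duhamel's formula for $(u_l)_{l\ne j}$ becomes a
linear Volterra system with nonnegative kernel and source. Hence $u_l\ge0$
for $l\ne j$. Apply Lemma~\ref{positive} with $z=u_j$ and $V=u_k$, and set
\[
 \lambda(t)=\min_{1\le q\le2}W(t,c_jt+q).
\]
Then $\lambda$ is nondecreasing, and
\begin{gather}
 \lambda(t)\ge\ep\exp\Bigl(\frac12\int_0^t
 \min_{1\le q\le2}u_k(\tau,c_j\tau+q)\,d\tau\Bigr),\label{lambda}\\
 \pa_tu_j(t,r)\ge\frac{\lambda(t)}{2r},\qquad1\le r-c_jt\le2.\label{pulse}
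\end{gather}

We say that a radial function $z$ has a \emph{tail of order $p$ at $y>0$} if,
for some $\theta\in(0,y)$ and all large $t$,
\[
 z(t,r)\gtrsim t^{-1}\lambda(\theta t)^p,\qquad|r/t-y|\le\theta .
\]
Tails are produced by letting a Duhamel region cross an outgoing shell of
another speed, as in Dai, Liu, and Wang \cite[Section~4.3]{DLW}; see also
\cite{Ohta}.

\begin{lemma}[Formation and spreading of tails]\label{tail}
Let $z$ be radial with zero data.
\begin{enumerate}
\item If $\Box_lz\ge(\pa_tu_j)^2$, then $z$ has a tail of order $2$ at every
$y\in(0,c_l)$.
\item If $\Box_lz\ge z_0^3$, where $z_0\ge0$ has a tail of order $p$ at
$y_0$, then $z$ has a tail of order $3p$ at $y_0$ and at every
$y\in(0,c_l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The radial Duhamel formula reads
\begin{gather*}
 rz(t,r)=\frac1{2c_l}\iint_{tD(r/t)}\rho\,\Box_lz(\tau,\rho)\,d\rho\,d\tau,\\
 D(y)=\{(\tau,\rho):0<\tau<1,\ |y-c_l(1-\tau)|<\rho<y+c_l(1-\tau)\}.
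\end{gather*}
The open set $D(y)$ is convex, and its closure contains $(1,y)$. If $y<c_l$,
the closure also contains $(1-y/c_l,0)$ and $(0,c_l)$, so that $\rho/\tau$
takes every positive value on $D(y)$. A closed disc $\mathcal B\subset D(y)$
lies in $D(y')$ for all $y'$ near $y$.

In case (1), choose $\mathcal B$ with its center on the line $\rho=c_j\tau$.
For large $t$, the shell in \eqref{pulse} meets $t\mathcal B$ in a set of
area $\gtrsim t$. There the integrand is $\gtrsim t^{-1}\lambda(\theta t)^2$
for some $\theta>0$. In case (2), choose $\mathcal B$ inside the conic
neighborhood of $\rho=y_0\tau$ on which the lower bound for $z_0$ holds. Then
$t\mathcal B$ has area $\simeq t^2$, and the integrand is
$\gtrsim t^{-2}\lambda(\theta t)^{3p}$ on it.
\end{proof}

By Lemma~\ref{tail}, $u_i$ has a tail of order $2$ at $c_i/2$. Since
$c_j<c_m$, the component $u_m$ then has a tail of order $6$ at $c_j$, and so
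$u_k$ has a tail of order $18$ at $c_j$. As $\lambda\ge\ep$, the integral in
\eqref{lambda} diverges. Thus $\lambda(t)\to\infty$.

We conclude with a standard test function argument. Let $\psi\ge0$ be smooth
and nontrivial, with compact support in $\{1<t<2,\ |r/t-c_j|<\theta\}$, where
$\theta$ comes from the tail of $u_m$. Put $\psi_T=\psi(\cdot/T)$. Since
$\Box_mu_m\ge u_m^3$ and $|\Box_m(\psi_T^3)|\les T^{-2}\psi_T$,
\[
 \mathcal J:=\iint u_m^3\psi_T^3\,dx\,dt
 \les T^{-2}\iint u_m\psi_T\,dx\,dt\les T^{2/3}\mathcal J^{1/3}.
\]
Hence $\mathcal J\les T$. But the tail of $u_m$ gives
$\mathcal J\gtrsim T\lambda(\theta T)^{18}$ for large $T$, which contradicts
$\lambda\to\infty$. The proof of Theorem~\ref{main} is complete.

\begin{remark}\label{growth}
The system $\Box_1u_1=u_2\pa_tu_1$, $\Box_2u_2=(\pa_tu_3)^2$, $\Box_3u_3=0$
satisfies {\rm(H1)} and {\rm(H2)}. Give $u_1$ and $u_3$ the data
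$(0,\ep\varphi)$, and $u_2$ zero data. The proof of Lemma~\ref{tail}{\rm(1)}
shows that $u_2\gtrsim\ep^2/t$ near $r=c_1t$ for large $t$. By
Lemma~\ref{positive}, $\|\pa u_1(t)\|_2\gtrsim\ep t^{\delta\ep^2}$ for some
$\delta>0$. So the restriction on scattering in Theorem~\ref{global} cannot
be removed.
\end{remark}

\end{document}
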